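\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\pl}{\operatorname{pl}}

\title{The threshold of the two-batch liar game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the R\'enyi--Ulam game Paul asks $q$ questions about a hidden element of $[n]$, and Carole lies at most $k$ times. With Yes--No questions and $n$ large, Paul can tolerate a fraction $k/q$ of lies up to $1/3$ if he hears each answer before asking again, and up to $1/4$ if he submits all questions at once. We show that with two batches the threshold is exactly $7/23$, and that the batch sizes must be in the ratio $8:15$. Equivalently, $7/23$ is the largest error resilience of binary codes with one round of feedback. The upper bound is due to Braverman, Efremenko, Kol, Saxena and Zhang, who showed that it is tight if and only if a conjectured inequality for maximum cuts of weighted graphs holds. We prove their conjecture. We also show that for $t$-ary questions, with $t$ sufficiently large, the two-batch threshold is $t(t-1)/\bigl(2(t^2-t+1)\bigr)$. In both cases Paul can search a set of exponential size at every fraction below the threshold.
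\end{abstract}

\section{Introduction}

Carole thinks of an element of $[n]:=\{1,\dots,n\}$, and Paul tries to find it with $q$ questions, each having $t$ possible answers. Up to $k$ of the answers may be false. If Paul hears each answer at once, his strategies are the $k$-error-correcting codes with noiseless feedback \cite{B68}. If he must submit his questions in a single batch, they are the ordinary $k$-error-correcting codes. Between these lies the two-batch game, which corresponds to a single round of feedback.

For fixed $k$, two batches are asymptotically as good as full adaptivity. This was shown for symmetric lies by Cicalese, Mundici and Vaccaro \cite{CMV02}, for restricted lie types by Dumitriu and Spencer \cite{DS05}, and for weighted lies by Ahlswede, Cicalese and Deppe \cite{ACD08}. Ellis and Nyman \cite{EN09} determined the two-batch asymptotics for an arbitrary bounded channel, and closed by pointing to the case in which the number of lies tends to infinity.

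When $k$ is proportional to $q$, the first thing to ask is how large $k/q$ can be. For $t=2$ the answer is $1/4$ with one batch \cite{P60} and $1/3$ with full adaptivity \cite{B68}; these are two of the three thresholds of Spencer and Winkler \cite{SW92}. For $t\ge3$ the corresponding values are $(t-1)/(2t)$ and $1/2$; see \cite{ADL06}. The fraction $1/3$ can be approached with little feedback if enough rounds are allowed \cite{HKV15,GGZ23}, and the two-batch threshold of the $Z$-channel was studied in \cite{LLP22}. For the binary symmetric channel, Braverman, Efremenko, Kol, Saxena and Zhang \cite{BEKSZ25} proved that two batches cannot withstand a fraction above $7/23$. They showed that a matching strategy exists if and only if every weighted graph satisfies a certain inequality between its maximum cut and the imbalance of a random cut, and they left this inequality as a conjecture.

In this paper we prove the conjecture, so that the binary two-batch threshold is $7/23$. We also prove an inequality of the same kind for partitions into $t$ parts, which determines the threshold for all sufficiently large $t$. To our knowledge it was not known for any $t\ge3$. The main result is stated as Theorems~\ref{thm:Paul} and~\ref{thm:Carole}, and the two inequalities as Theorem~\ref{thm:cut}. Section~\ref{sec:proof} contains the proofs and Section~\ref{sec:conclusion} some open questions.

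The passage from the binary game to weighted graphs, and the binary case of Theorem~\ref{thm:Carole}, come from \cite{BEKSZ25}. We prove them again, alongside their $t$-ary versions, so that the paper is self-contained. The use of a random first batch goes back to Blinovsky's work on list decoding \cite{Bl86}. What is new is Theorem~\ref{thm:cut} and the bound for Carole when $t\ge3$. The binary inequality concerns graphs of unbounded size, but we reduce it to five explicit random cuts and a short computation that can be checked by hand.

\section{Definitions and main result}\label{sec:defn}

Fix $t\ge2$, and put $T:=\{0,\dots,t-1\}$ and $s:=t-1$. A \emph{question} is a map $[n]\to T$, so a batch of $Q$ questions assigns a word of $T^Q$ to each candidate $y\in[n]$. Carole answers the batch with a word of $T^Q$. Each candidate is charged one lie for every position in which its word differs from hers. We write $d$ for Hamming distance.

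\begin{defn}
In the \emph{$(n,q_1,q_2,k)$-game}, Paul asks a batch of $q_1$ questions, hears the answers, and then asks a batch of $q_2$ questions. He wins if at most one candidate has been charged $k$ or fewer lies in total. Otherwise Carole wins. We write $q:=q_1+q_2$ and $\alpha:=q_1/q$.
\end{defn}

The \emph{two-batch threshold} is the supremum of those $\tau$ with the following property: for some $R>0$ and all large $q$, Paul can win with $n=\lfloor2^{Rq}\rfloor$, $k=\lfloor\tau q\rfloor$ and some split $q=q_1+q_2$.

\subsection{The main result}

Define a decreasing linear function $\sigma_t$ and an increasing linear function $\sigma_t'$ by
\[
\sigma_2(\alpha):=\frac13-\frac{\alpha}{12},\qquad \sigma_2'(\alpha):=\frac3{10}+\frac{\alpha}{80},
\]
\[
\sigma_t(\alpha):=\frac12-\frac{\alpha}{2t},\qquad \sigma_t'(\alpha):=\frac{t+(t-2)\alpha}{2(t+1)}\qquad(t\ge3).
\]
The two lines cross at the point $(\alpha_t,\tau_t)$, where
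\[
\alpha_2=\frac8{23},\quad \tau_2=\frac7{23},\qquad\text{and}\qquad
\alpha_t=\frac{t}{t^2-t+1},\quad \tau_t=\frac{t(t-1)}{2(t^2-t+1)}\quad(t\ge3).
\]
We give Paul's bound first and Carole's second.

\begin{thm}\label{thm:Paul}
There is a constant $t_0$ such that the following holds when $t=2$ or $t\ge t_0$. For every $\varepsilon>0$ there is $R>0$ such that, for $q$ large enough, Paul can win the $(n,q_1,q_2,k)$-game whenever
\[
\alpha\ge\alpha_t,\qquad k\le(\sigma_t(\alpha)-\varepsilon)q,\qquad n\le2^{Rq}.
\]
\end{thm}

\begin{thm}\label{thm:Carole}
For every $t\ge2$ and $\varepsilon>0$ there is $n_0$ such that Carole can win the $(n,q_1,q_2,k)$-game whenever
\[
k\ge\bigl(\min\{\sigma_t(\alpha),\sigma_t'(\alpha)\}+\varepsilon\bigr)q,\qquad n\ge n_0.
\]
\end{thm}

\begin{cor}\label{cor:main}
The two-batch threshold is $7/23$ for $t=2$, and is $\tau_t$ for all $t\ge t_0$. It is approached only when $q_1/q\to\alpha_t$.
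\end{cor}

Since $n_0$ does not depend on $q$, the threshold is unchanged if we ask only that $n\to\infty$.

\subsection{The game state and weighted graphs}

Let $e_y$ be the number of lies charged to $y$ in the first batch, and let $z(y)$ be the word of $y$ in the second batch.

\begin{lem}\label{lem:state}
If $e_y+e_{y'}+d(z(y),z(y'))>2k$ for all $y\ne y'$, then Paul wins. If some pair $y\neq y'$ has $e_y,e_{y'}\le k$ and $e_y+e_{y'}+d(z(y),z(y'))\le2k$, then Carole can win.
\end{lem}

\begin{proof}
The first statement follows from the triangle inequality. For the second, Carole answers with $z(y)$ where the two words agree. She divides the other positions between them so that $y$ receives at most $k-e_y$ further lies and $y'$ at most $k-e_{y'}$.
\end{proof}

A \emph{weighted graph} $G$ is a system of nonnegative weights $w_{ij}$, summing to $1$, on the unordered pairs of distinct elements of a finite set. Its \emph{degree vector} $p_i:=\frac12\sum_jw_{ij}$ is a probability vector. Let $\cut_t(G)$ be the largest total weight of the pairs separated by a coloring of the vertices with $T$. For independent uniform letters $\xi_i\in T$, put
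\[
\pl_t(p):=\E\max_{a\in T}\sum_{i:\,\xi_i=a}p_i,\qquad \gamma_t(G):=\frac{t\pl_t(p)-1}{s}.
\]
Thus $\gamma_t(G)$ measures what Carole gains by answering a random question with its weighted plurality. For $t=2$ we have $\gamma_2(G)=\E|\sum_ip_i\epsilon_i|$, where the $\epsilon_i$ are independent uniform signs. The function $\gamma_t$ is convex in the weights and equals $1/2$ on a single edge. Hence
\begin{equation}\label{eq:half}
\gamma_t(G)\le1/2\quad\text{for every }G.
\end{equation}

\begin{thm}\label{thm:cut}
Every weighted graph $G$ satisfies
\begin{align}
\cut_2(G)&\ge\frac25+\frac8{15}\gamma_2(G).\label{eq:cut2}
\end{align}
There is a constant $t_0$ such that, for all $t\ge t_0$, every weighted graph $G$ satisfies
\begin{align}
\cut_t(G)&\ge1-\frac{1-2\gamma_t(G)}{t-1}.\label{eq:cutt}
\end{align}
\end{thm}

Let $w(S)$ be the weight of the pairs inside a vertex set $S$, and let $S=\{i:\epsilon_i=1\}$. Then $w(S)-w(S^c)=\sum_ip_i\epsilon_i$ and $\E[w(S)+w(S^c)]=1/2$. So \eqref{eq:cut2} can be rewritten as
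\[
\cut_2(G)\ge\frac23-\frac{16}{15}\,\E\min\{w(S),w(S^c)\},
\]
which is the conjecture of \cite{BEKSZ25}.

\begin{eg}
With equal weights, the triangle has $(\cut_2,\gamma_2)=(2/3,1/2)$ and $K_5$ has $(\cut_2,\gamma_2)=(3/5,3/8)$. Both give equality in \eqref{eq:cut2}. They correspond to Carole's two strategies. When the first batch is long she follows the majority of three candidates, which gives the line $\sigma_2$. When it is short she follows the majority of five, which gives $\sigma_2'$. Inequality \eqref{eq:cut2} says that at the optimal split she has nothing better.
\end{eg}

\begin{table}[ht]
\caption{Principal notation}
\centering
\begin{tabular}{ll}
\hline
$t$, $s$, $T$ & number of answers, $t-1$, alphabet\\
$q_1$, $q_2$, $\alpha$ & batch sizes, and the ratio $q_1/(q_1+q_2)$\\
$x(y)$, $z(y)$ & words of the candidate $y$ in the first and second batch\\
$e_y$ & lies charged to $y$ in the first batch\\
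$w_{ij}$, $p_i$ & edge weights and degree vector of a weighted graph\\
$\cut_t$, $\pl_t$, $\gamma_t$ & maximum cut, expected plurality, normalized plurality\\
$c_i$ & correlations of the plurality with the individual votes\\
$S_r$, $P_r(j)$ & sum of $r$ independent uniform signs, and $\Pr(S_r=j)$\\
\hline
\end{tabular}
\end{table}

\section{Proof of the main result}\label{sec:proof}

Section~\ref{sec:Paul} shows that a lower bound on $\cut_t$ in terms of $\gamma_t$ gives Paul a strategy. Section~\ref{sec:Carole} proves Theorem~\ref{thm:Carole}. The two parts of Theorem~\ref{thm:cut} are proved in Sections~\ref{sec:binary} and~\ref{sec:large}, and Section~\ref{sec:finish} puts the pieces together.

\subsection{A condition for Paul to win}\label{sec:Paul}

We first find a batch against which Carole can do little better than against independent random letters, however she weights the candidates.

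\begin{lem}\label{lem:first}
For every $\delta>0$ there is $R>0$ such that, for $q_1$ large and $n\le2^{Rq_1}$, there are words $x(y)\in T^{q_1}$, $y\in[n]$, satisfying
\[
\sum_yp_y\,d(x(y),\omega)\ge q_1\bigl(1-\pl_t(p)-\delta\bigr)
\]
for every probability vector $p$ on $[n]$ and every answer $\omega\in T^{q_1}$.
\end{lem}

\begin{proof}
For a question $h$ and a letter $a$, let $L_a(h)$ be the $p$-weight of the candidates with $x_h(y)=a$. It suffices to make the average over $h$ of $\max_aL_a(h)$ at most $\pl_t(p)+\delta$ for all $p$.

Choose a polynomial within $\delta/3$ of the maximum function on $[0,1]^t$. Let $D$ be its degree and $M$ the sum of the absolute values of its coefficients. A monomial $L_{a_1}(h)\cdots L_{a_r}(h)$ is an average, over $y_1,\dots,y_r$ drawn from $p$, of the indicator of the event
\[
x_h(y_1)=a_1,\ \dots,\ x_h(y_r)=a_r.
\]
There are at most $(D+1)(nt)^D$ such events with $r\le D$. Choose all letters independently and uniformly. By Hoeffding's inequality and a union bound, if $R$ is small then with positive probability every such event has a frequency among the $q_1$ questions within $\delta/(3M)$ of its probability. In that case, for every $p$, the average of the polynomial is within $\delta/3$ of its expectation. The lemma follows.
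\end{proof}

\begin{lem}\label{lem:Paul}
For every $\delta>0$ and $\alpha_0>0$ there is $R>0$ such that the following holds for $q$ large, $\alpha\ge\alpha_0$ and $n\le2^{Rq}$. If every weighted graph $G$ satisfies
\begin{equation}\label{eq:cond}
\frac{2s}{t}\,q_1\bigl(1-\gamma_t(G)\bigr)+q_2\cut_t(G)>2k+3\delta q,
\end{equation}
then Paul can win the $(n,q_1,q_2,k)$-game.
\end{lem}

\begin{proof}
Paul takes his first batch from Lemma~\ref{lem:first}. Once Carole has answered, consider an auxiliary zero-sum game. One player chooses a coloring $\chi\in T^n$, the other chooses a pair $\{y,y'\}$, and the first receives
\[
e_y+e_{y'}+q_2\mathbf 1[\chi_y\ne\chi_{y'}].
\]
A mixed strategy of the second player is a weighted graph $G$ on $[n]$, and the best reply to it earns $2\sum_yp_ye_y+q_2\cut_t(G)$. Since $1-\pl_t(p)=\frac st(1-\gamma_t(G))$, Lemma~\ref{lem:first} and \eqref{eq:cond} show that this exceeds $2k+\delta q$. By the minimax theorem there is a random coloring with
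\[
e_y+e_{y'}+q_2\Pr(\chi_y\ne\chi_{y'})>2k+\delta q\qquad\text{for all }y\ne y'.
\]
Take $q_2$ independent samples of $\chi$ as the second batch. By Hoeffding's inequality, a given pair violates the first condition of Lemma~\ref{lem:state} with probability at most $e^{-2\delta^2q}$. For small $R$ we have $n^2e^{-2\delta^2q}<1$, so some choice of the second batch wins.
\end{proof}

\subsection{Strategies for Carole}\label{sec:Carole}

\begin{proof}[Proof of Theorem~\ref{thm:Carole}]
We may assume $\varepsilon<1$. Put $\delta:=\varepsilon/3$ and $N:=\lceil40/\delta\rceil$. By Ramsey's theorem, if $n_0$ is large then there is a set $Y$ of $N$ candidates whose pairwise distances in the first batch all lie in one interval of length $\delta q$. A question separates at most a fraction $\frac st\cdot\frac N{N-1}$ of the pairs in $Y$. Hence all these distances are at most
\[
D:=\frac st\,q_1+2\delta q.
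\]
We show that Carole wins if $k\ge(\sigma_t+\varepsilon)q$, and also if $\alpha\le\alpha_t$ and $k\ge(\sigma_t'+\varepsilon)q$. In each case we exhibit a pair to which Lemma~\ref{lem:state} applies.

\emph{The line $\sigma_2$.} Carole answers with the majority of three members of $Y$. If their distances are $d_{12},d_{13},d_{23}$, then $e_1=(d_{12}+d_{13}-d_{23})/2\le(D+\delta q)/2\le k$, and likewise for $e_2$ and $e_3$. Also $e_i+e_j=d_{ij}\le D$. A question separates at most two of the three pairs, so some pair has distance at most $2q_2/3$ in the second batch. Its total is at most $D+2q_2/3=2\sigma_2q+2\delta q\le2k$.

\emph{The line $\sigma_2'$.} Draw five members of $Y$ independently. Suppose that a question splits $Y$ in proportions $\phi$ and $1-\phi$, and put $\psi=\phi(1-\phi)$. The expected size of the minority among the five is $5\psi+5\psi^2\le25/16$. The five are distinct with probability at least $1-10/N$. So there are five distinct members whose majority answer gives $\sum e_i\le\frac{25}{16}q_1+\delta q$.

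A candidate in the minority disagrees with at least three of the other four. Hence $e_i\le4D/3$, which is at most $k$ because $\alpha\le8/23$. A question separates at most six of the ten pairs. Averaging over the pairs gives one whose total is at most $\frac58q_1+\frac35q_2+\delta q=2\sigma_2'q+\delta q\le2k$.

\emph{The line $\sigma_t$, $t\ge3$.} Carole picks two members of $Y$ and divides the lies of the first batch evenly between them. Their total is at most $D+q_2=2\sigma_tq+2\delta q\le2k$.

\emph{The line $\sigma_t'$, $t\ge3$.} Carole answers with the word of some $y_0\in Y$. Then $e_{y_0}=0$ and $e_y\le D$ for all $y\in Y$. We have $D\le k$, since $\frac st\alpha_t<\frac1t\le\sigma_t'(0)$. Choose a random pair as follows. With probability $2/(t+1)$ take $y_0$ and a uniform other member of $Y$. Otherwise take a uniform pair from $Y\setminus\{y_0\}$. The expected value of $e_y+e_{y'}$ is at most $2tD/(t+1)$.

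Suppose that in a question of the second batch a fraction $\phi$ of $Y\setminus\{y_0\}$ agrees with $y_0$. Then our pair agrees with probability at least
\[
\frac{2\phi}{t+1}+\frac{s}{t+1}\Bigl(\phi^2+\frac{(1-\phi)^2}{s}\Bigr)-\frac1{N-2}\ \ge\ \frac{1+t\phi^2}{t+1}-\delta .
\]
So some pair has total at most $(2sq_1+tq_2)/(t+1)+5\delta q=2\sigma_t'q+5\delta q\le2k$.
\end{proof}

\subsection{The binary cut inequality}\label{sec:binary}

Call a sequence $v=(v_1,v_2,\dots)$ \emph{admissible} if there are random signs $\chi_1,\chi_2,\dots$ with
\begin{equation}\label{eq:adm}
\E\chi_i\chi_j\le\frac15-\frac8{15}(v_i+v_j)\qquad\text{for all }i\ne j.
\end{equation}
A convex combination of admissible sequences is admissible, since the distributions can be mixed. If $v$ is admissible, then the expected weight of the cut $\chi$ shows that
\begin{equation}\label{eq:cutadm}
\cut_2(G)\ge\sum_{i<j}w_{ij}\,\frac{1-\E\chi_i\chi_j}2\ge\frac25+\frac8{15}\sum_ip_iv_i .
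\end{equation}
We therefore look for an admissible $v$ with $\sum p_iv_i\ge\gamma_2(G)$. Mixtures of five sequences will be enough. In the next lemma, $a\times b$ stands for $a$ consecutive entries equal to $b$, and the last entry listed is repeated forever.

\begin{lem}\label{lem:five}
The following sequences are admissible:
\begin{align*}
v^1&=(5\times\tfrac38,\ 6\times\tfrac5{32},\ 0.089,\dots), &
v^2&=(2\times\tfrac12,\ 5\times\tfrac14,\ \tfrac1{12},\dots),\\
v^3&=(3\times\tfrac12,\ 6\times\tfrac18,\ 0.0725,\dots), &
v^4&=(\tfrac34,\ 4\times\tfrac14,\ 0.0875,\dots),\\
v^5&=(1,\ 0.06,\dots).
\end{align*}
\end{lem}

\begin{proof}
Each sequence consists of a first block of size $a$, a second block of size $b$ (empty for $v^5$), and a tail. Draw a state $(A,B,\mu)$ from the following list, in which probabilities precede states.
\[
\begin{array}{c|lll}
v^1&\frac34:(1,-2,-0.36)&\frac14:(1,-4,0.125)\\[3pt]
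v^2&\frac13:(2,-3,-\frac13)&\frac23:(0,1,-\frac13)\\[3pt]
v^3&\frac15:(1,0,-\frac12)&\frac25:(1,-2,-\frac38)&\frac25:(1,-4,-\frac16)\\[3pt]
v^4&\frac6{15}:(1,0,-0.48)&\frac8{15}:(1,-2,-0.13)&\frac1{15}:(1,-4,0.22)\\[3pt]
v^5&1:(1,0,-0.366)
\end{array}
\]
Given the state, fill the first block with a uniformly random sign pattern of sum $A$, and the second with one of sum $B$. Give the tail signs mean $\mu$. All these choices are independent. The six kinds of pairs have the correlations below. A number in brackets is the right side of \eqref{eq:adm}; where there are no brackets, \eqref{eq:adm} holds with equality. Decimals are truncated.
\[
\small
\begin{array}{c|cccccc}
&\dfrac{\E A^2-a}{a(a-1)}&\dfrac{\E AB}{ab}&\dfrac{\E B^2-b}{b(b-1)}&\dfrac{\E A\mu}{a}&\dfrac{\E B\mu}{b}&\E\mu^2\\[8pt]\hline
v^1&-1/5&-1/12&1/30&-.04775\,[-.04746]&.06916\,[.06920]&.1011\,[.1050]\\
v^2&-1/3&-1/5&-1/15&-1/9&1/45&1/9\\
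v^3&-1/3&-2/15&1/15&-.10555\,[-.10533]&.09444\,[.09466]&.1173\,[.1226]\\
v^4&&-1/3&-1/15&-37/150&1/50&.1044\,[.1066]\\
v^5&&&&-.36600\,[-.36533]&&.1339\,[.1360]
\end{array}
\]
Thus \eqref{eq:adm} holds in every case.
\end{proof}

Let $S_r$ be a sum of $r$ independent uniform signs, and let $P_r(j):=\Pr(S_r=j)$. Define
\[
E_j(m):=\E|j+S_{m-1}|,\qquad F(m):=\E|3\epsilon+2\epsilon'+2\epsilon''+S_{m-3}|\quad(m\ge3),
\]
where $\epsilon,\epsilon',\epsilon''$ are further independent uniform signs. Conditioning on these three signs gives
\[
4F(m)=E_1(m-2)+2E_3(m-2)+E_7(m-2).
\]
Adding a uniform sign to an integer raises its expected absolute value by $1$ if the integer is $0$, and leaves it unchanged otherwise. Hence
\begin{equation}\label{eq:rec}
E_j(1)=j,\qquad E_j(m+1)=E_j(m)+P_{m-1}(j).
\end{equation}
Table~\ref{tab:small} lists the first values, together with the partial sums $V^i_m:=v^i_1+\dots+v^i_m$.

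\begin{table}[ht]
\caption{Small values. Inexact entries are rounded up in the top half and down in the bottom half.}\label{tab:small}
\centering\footnotesize
\begin{tabular}{c|cccccccccc|l}
$m$&1&2&3&4&5&6&7&8&9&10&$m\ge11$\\\hline
$E_1$&1&1&1.5&1.5&1.875&1.875&2.1875&2.1875&2.461&2.461\\
$E_2$&2&2&2&2.25&2.25&2.5&2.5&2.735&2.735&2.954\\
$E_3$&3&3&3&3&3.125&3.125&3.282&3.282&3.446&3.446\\
$F$&&&3.5&3.5&3.625&3.625&3.782&3.782&3.938&3.938\\\hline
$V^1$&.375&.75&1.125&1.5&1.875&2.031&2.1875&2.343&2.5&2.656&$1.8335+.089m$\\
$V^2$&.5&1&1.25&1.5&1.75&2&2.25&2.333&2.416&2.5&$5/3+m/12$\\
$V^3$&.5&1&1.5&1.625&1.75&1.875&2&2.125&2.25&2.322&$1.5975+.0725m$\\
$V^4$&.75&1&1.25&1.5&1.75&1.837&1.925&2.012&2.1&2.187&$1.3125+.0875m$\\
$V^5$&1&1.06&1.12&1.18&1.24&1.3&1.36&1.42&1.48&1.54&$.94+.06m$
\end{tabular}
\end{table}

\begin{lem}\label{lem:linear}
We have
\begin{align*}
E_1(m)&\le1.833+0.089m&&(m\ge1),\\
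E_2(m)&\le\min\{2.127+m/12,\ 2.048+0.0875m\}&&(m\text{ odd}),\\
E_3(m)&\le2.615+m/12&&(m\ge8\text{ even}),\\
E_5(m)&\le4.636+0.05m&&(m\ge9),\\
F(m)&\le3.3+0.0725m&&(m\ge3).
\end{align*}
\end{lem}

\begin{proof}
For $r\ge j$ with $r\equiv j\pmod2$,
\[
\frac{P_{r+2}(j)}{P_r(j)}=\frac{(r+1)(r+2)}{(r+2)^2-j^2}.
\]
So along such $r$, the probability $P_r(j)$ is nondecreasing up to $r=j^2$ and decreasing afterwards. In particular, for all $r$,
\[
P_r(3)\le P_9(3)=\frac{21}{128}<\frac16,\qquad P_r(7)\le P_r(5)\le P_{25}(5)<0.0975 .
\]
With \eqref{eq:rec} and the values $E_3(8)=3.28125$ and $E_5(9)=E_5(10)=5.0859\ldots$, this gives the bounds on $E_3$ and $E_5$.

For odd $m$ we have $E_1(m+1)=E_1(m)$ and $E_1(m+2)-E_1(m)=P_m(1)$. Since $P_{17}(1)>0.178>P_{19}(1)$, the difference $E_1(m)-0.089m$ is largest at $m=19$, where $E_1(19)=3.5239\ldots$.

For odd $m\ge3$ the increments $E_2(m+2)-E_2(m)=P_{m-1}(2)$ are nonincreasing. They first fall below $0.175$ at $m=17$, and below $1/6$ at $m=21$. So it suffices to check $E_2(1)=2$, $E_2(17)=3.5348\ldots$ and $E_2(21)=3.8763\ldots$.

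Finally let $m$ be odd, so that $F(m+1)=F(m)$. The bound on $F$ holds for $m\le13$, by Table~\ref{tab:small} and the values $F(11)=4.0898\ldots$ and $F(13)=4.2377\ldots$. With $r=m-2$,
\[
F(m+2)-F(m)=\tfrac14\bigl(P_r(1)+2P_r(3)+P_r(7)\bigr).
\]
For $r=11,13,15$ this equals $0.1436\ldots$, $0.1396\ldots$ and $0.1358\ldots$. For $r\ge17$ it is at most $\frac14(0.1855+2\cdot0.1484+0.0975)$. All of these are less than $2\cdot0.0725$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cut2}]
Order the vertices so that $p_1\ge p_2\ge\cdots$, and extend $p$ by zeros. Let $f:=\operatorname{sign}(\sum p_i\epsilon_i)$. The numbers $\E[f\epsilon_i]$ are the Chow parameters of $f$ \cite{C61}. Let $c_1\ge c_2\ge\cdots$ be their absolute values in decreasing order, and put $C_m:=c_1+\dots+c_m$ and $\theta:=c_1\le1$. By the rearrangement inequality,
\[
\gamma_2(G)=\sum_ip_i\,\E[f\epsilon_i]\le\sum_ip_ic_i .
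\]
Since $|f|\le1$, every finitely supported sequence $a$ satisfies $\sum a_ic_i\le\E|\sum a_i\epsilon_i|$. We apply this to $a=(j,1,\dots,1)$ and to $a=(3,2,2,1,\dots,1)$, each of length $m$. Together with the ordering of the $c_i$, this gives three families of bounds:
\[
\text{(a)}\ \ C_m\le m\theta,\qquad
\text{(b$_j$)}\ \ C_m\le E_j(m)-(j-1)\theta,\qquad
\text{(c)}\ \ C_m\le F(m)-\theta-C_3 .
\]

\emph{Claim.} Some convex combination $v$ of $v^1,\dots,v^5$ has $v_1+\dots+v_m\ge C_m$ for all $m$.

Given the claim, summation by parts yields $\sum p_iv_i\ge\sum p_ic_i\ge\gamma_2(G)$, and \eqref{eq:cutadm} finishes the proof.

\emph{Proof of the claim.} If $\theta\le3/8$, take $v=v^1$. Use (a) for $m\le5$. For $m\ge6$ use (b$_1$), with Table~\ref{tab:small} and Lemma~\ref{lem:linear}.

Otherwise one of the five rows below applies. Each row names an interval for $\theta$ and two sequences, whose first entries are the endpoints of that interval. Let $v$ be the convex combination of these two with $v_1=\theta$. This settles $m=1$. For each $m\ge2$ the row names the bound on $C_m$ to be used. The entry (h) means the hypothesis on $C_3$ itself. In (c) we replace $C_3$ by the lower bound given in the hypothesis.

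\begin{center}\small
\begin{tabular}{llll}
\hline
$\theta$&hypothesis&sequences&bound, and the values of $m$ for which it is used\\\hline
$[\frac38,\frac12]$&$C_3\le\theta+\frac34$&$v^1,v^2$&(a) 2;\ \ (h) 3;\ \ (b$_1$) 4, 6, 8, 10;\ \ (b$_2$) odd $\ge5$;\ \ (b$_3$) even $\ge12$\\[3pt]
$[\frac38,\frac12]$&$C_3\ge\theta+\frac34$&$v^1,v^3$&(a) 2, 3;\ \ (b$_1$) 4, 6;\ \ (b$_2$) 5, 7;\ \ (c) $\ge8$\\[3pt]
$[\frac12,\frac34]$&$C_3\le\frac54$&$v^2,v^4$&(b$_1$) 2, 4;\ \ (h) 3;\ \ (b$_2$) 6 and odd $\ge5$;\ \ (b$_3$) even $\ge8$\\[3pt]
$[\frac12,\frac34]$&$C_3\ge\frac54$&$v^3,v^4$&(b$_1$) 2, 4;\ \ (b$_2$) 3, 5, 7;\ \ (c) 6 and $\ge8$\\[3pt]
$[\frac34,1]$&none&$v^4,v^5$&(b$_1$) 2;\ \ (b$_2$) 3;\ \ (b$_3$) 4 to 8;\ \ (b$_5$) $\ge9$\\[2pt]\hline
\end{tabular}
\end{center}

In each row, both the chosen bound and the partial sum of $v$ are affine functions of $\theta$. It is therefore enough to compare them at the two endpoints. For $m\le10$ the comparison is read from Table~\ref{tab:small}, using Lemma~\ref{lem:linear} for $E_5(9)$ and $E_5(10)$. For $m\ge11$ the required inequalities are
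\begin{align*}
\theta=\tfrac38:&\quad E_2-\tfrac38,\ \ E_3-\tfrac34,\ \ F-\tfrac32\ \le\ V^1;\\
\theta=\tfrac12:&\quad E_2-\tfrac12,\ \ E_3-1\ \le\ V^2,\qquad F-\tfrac74\ \le\ V^3;\\
\theta=\tfrac34:&\quad E_2-\tfrac34,\ \ E_3-\tfrac32,\ \ F-2,\ \ E_5-3\ \le\ V^4;\\
\theta=1:&\quad E_5-4\ \le\ V^5.
\end{align*}
Here $E_2$ occurs only for odd $m$, and $E_3$ only for even $m$. Each inequality follows from Lemma~\ref{lem:linear} and the last column of Table~\ref{tab:small}.
\end{proof}

\subsection{The cut inequality for large alphabets}\label{sec:large}

For large $t$ we give the most influential vertex a color that the others seldom use. A small random set of further vertices receives distinct colors, which the remaining vertices partly avoid.

\begin{proof}[Proof of \eqref{eq:cutt}]
Terms $o(1)$ and $O(\cdot)$ refer to $t\to\infty$ and are uniform in $G$. Let $f(\xi)$ be a letter of largest $p$-weight, and put
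\[
c_i:=\max\Bigl\{0,\ \frac{t\Pr(f=\xi_i)-1}{s}\Bigr\}.
\]
Then $\gamma_t(G)\le\sum p_ic_i$. It suffices to find a random coloring $\chi$ with
\begin{equation}\label{eq:goal}
s\Pr(\chi_i=\chi_j)\le1-c_i-c_j\qquad(i\ne j),
\end{equation}
because averaging \eqref{eq:goal} against the weights gives $s(1-\cut_t(G))\le1-2\gamma_t(G)$. Order the vertices so that $c_1\ge c_2\ge\cdots$, and let $u:=1-c_1$. If $c_1=0$, a uniform coloring works. So assume $c_1>0$, in which case $\Pr(f\ne\xi_1)=su/t$.

\emph{Step 1: bounds on the $c_i$.} Among $m$ letters, the most frequent occurs at most once more than the number of equal pairs. Taking expectations gives
\begin{equation}\label{eq:few}
c_1+\dots+c_m\le1+\frac1s\binom{m-1}2 .
\end{equation}
In particular $c_2\le\min\{u,1/2\}$ and $c_2+c_3\le2/3+o(1)$. If $u=0$, give vertex $1$ its own color and color the others uniformly with the remaining $s$ colors. So assume $u>0$.

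Let $J$ be a set of $m$ vertices $j\ge2$ with $c_j>0$. Let $N_a$ count the $j\in J$ with $\xi_j=a$, and let $Z:=\max_a|N_a-m/t|$. Since $\E N_{\xi_1}=m/t$,
\[
\sum_{j\in J}c_j=\frac ts\,\E[N_f-N_{\xi_1}]\le2u\,\E[Z\mid f\ne\xi_1].
\]
For $\lambda=1/100$, the binomial moment generating function gives $\E e^{\lambda Z}\le2te^{\lambda^2m/t}$. By Jensen's inequality,
\[
\lambda\,\E[Z\mid f\ne\xi_1]\le\ln(4t/u)+\lambda^2m/t .
\]
Put $c_0:=u/(50t)$ and $\delta_j:=\max\{c_j-c_0,0\}$ for $j\ge2$. Taking $J=\{j\ge2:c_j>c_0\}$, we get
\[
\Delta:=\sum_{j\ge2}\delta_j\le200u\ln(4t/u),\qquad\text{and so}\qquad\Delta^2=O(u\ln^2t).
\]
Now let $m:=\lfloor t^{1/3}\rfloor$. We use \eqref{eq:few} for the indices up to $m$, and $\delta_j\le\Delta/m$ for the rest. This gives
\begin{equation}\label{eq:squares}
\sum_{j\ge2}\delta_j^2\le c_2\Bigl(u+\frac{m^2}{s}\Bigr)+\frac{\Delta^2}{m}\le\Bigl(\frac12+o(1)\Bigr)u .
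\end{equation}

\emph{Step 2: a coloring of the vertices $j\ge2$ with $s$ colors.} We construct a random coloring $\chi'$ with
\begin{equation}\label{eq:inner}
s\Pr(\chi'_i=\chi'_j)\le1-1.1(\delta_i+\delta_j)+0.7u/s .
\end{equation}
If $\Delta=0$, a uniform coloring will do. Otherwise put
\[
\eta_j:=1.1\max\{\delta_j,\Delta/\sqrt s\},\qquad \pi_j:=1.1\delta_j/\eta_j .
\]
Then $\pi_j\le1$ and $\sum\pi_j\le\sqrt s$. By Step~1, $\eta_i+\eta_j\le1$ for $i\ne j$ when $t$ is large.

Choose a random set $\Lambda$ of at most $\sqrt s+1$ vertices that contains each $j$ with probability $\pi_j$. To do so, lay intervals of lengths $\pi_j$ end to end and take those met by a random translate of $\mathbb Z$. Give the members of $\Lambda$ distinct colors. Every other vertex independently takes the color of $\ell\in\Lambda$ with probability $(1-\eta_\ell)/s$, and otherwise takes a uniform color not used on $\Lambda$.

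Given $\Lambda$, the quantity $s\Pr(\chi'_i=\chi'_j)$ is $0$ if both vertices are in $\Lambda$, and is $1-\eta_i$ if only $i$ is. If neither is, it equals
\[
1+\frac1s\Bigl(\sum_{\ell\in\Lambda}\eta_\ell^2+\frac{(\sum_{\ell\in\Lambda}\eta_\ell)^2}{s-|\Lambda|}\Bigr)\le1+\frac{\sum_{\ell\in\Lambda}\eta_\ell^2}{s-|\Lambda|}.
\]
In all cases it is at most
\[
1-\eta_i\mathbf 1[i\in\Lambda]-\eta_j\mathbf 1[j\in\Lambda]+\frac{\sum_{\ell\in\Lambda}\eta_\ell^2}{s-\sqrt s-1}.
\]
By \eqref{eq:squares},
\[
\E\sum_{\ell\in\Lambda}\eta_\ell^2=\sum_j1.1\delta_j\eta_j\le1.21\Bigl(\sum_j\delta_j^2+\frac{\Delta^2}{\sqrt s}\Bigr)\le(0.605+o(1))u .
\]
Averaging over $\Lambda$ proves \eqref{eq:inner}.

\emph{Step 3: the last color.} Give vertex $1$ the color not used by $\chi'$. Put $\beta_j:=u-c_j\in[0,u]$. Each $j\ge2$ independently takes the color of vertex $1$ with probability $\beta_j/s$, and otherwise keeps $\chi'_j$. Then \eqref{eq:goal} holds with equality for the pairs $\{1,j\}$.

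For $i,j\ge2$, put $D:=\delta_i+\delta_j$ and let $M\in[0,2]$ be the right side of \eqref{eq:inner}. We have
\[
M(\beta_i+\beta_j)\ge\beta_i+\beta_j-2.2D\ge2u-2c_0-3.2D .
\]
Therefore
\begin{align*}
s\Pr(\chi_i=\chi_j)&\le\frac{\beta_i\beta_j}{s}+\Bigl(1-\frac{\beta_i}s\Bigr)\Bigl(1-\frac{\beta_j}s\Bigr)M\\
&\le\frac us+M-\frac{2u-2c_0-3.2D}{s}+\frac{2u}{s^2}\\
&=1-\Bigl(1.1-\frac{3.2}s\Bigr)D-\frac{0.3u-2c_0-2u/s}{s}.
\end{align*}
For large $t$ this is at most $1-D-2c_0$, which is at most $1-c_i-c_j$.
\end{proof}

\subsection{Proofs of the main result}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:Paul}]
Write $\gamma=\gamma_t(G)$. By Theorem~\ref{thm:cut}, the left side of \eqref{eq:cond} is at least
\[
q_1(1-\gamma)+q_2\Bigl(\frac25+\frac8{15}\gamma\Bigr)\quad(t=2),\qquad
\frac{2s}tq_1(1-\gamma)+q_2\Bigl(1-\frac{1-2\gamma}s\Bigr)\quad(t\ge t_0).
\]
The condition $\alpha\ge\alpha_t$ says exactly that this expression is nonincreasing in $\gamma$. By \eqref{eq:half} it is then at least its value at $\gamma=1/2$. That value is $q_1/2+2q_2/3$ in the first case and $q-q_1/t$ in the second, and in both cases it equals $2\sigma_t(\alpha)q$. Since $2k\le2\sigma_t(\alpha)q-2\varepsilon q$, Lemma~\ref{lem:Paul} applies with $\delta=\varepsilon/2$.
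\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the lower bound, apply Theorem~\ref{thm:Paul} with $q_1=\lceil\alpha_tq\rceil$. The upper bound and the uniqueness of the split follow from Theorem~\ref{thm:Carole}, because $\min\{\sigma_t,\sigma_t'\}$ attains its maximum $\tau_t$ only at $\alpha_t$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For a bounded number of lies, a second batch recovers everything that adaptivity has to offer. For a linear number of lies it recovers only a part. In the binary game it closes $15/23$ of the gap between $1/4$ and $1/3$. Over a large alphabet it reduces the distance from the adaptive threshold $1/2$ from $1/(2t)$ to $1/\bigl(2(t^2-t+1)\bigr)$.

Theorems~\ref{thm:Paul} and~\ref{thm:Carole} also give the threshold for each prescribed split $\alpha\ge\alpha_t$, namely $\sigma_t(\alpha)$. We have not determined it for shorter first batches, where other graphs become extremal.

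The alphabets with $3\le t<t_0$ remain open, and the value of $t_0$ given by our estimates is very large. Inequality \eqref{eq:cutt} does fail for $t=3$, since $K_4$ with equal weights has $\cut_3=5/6$ and $\gamma_3=7/18$. It would be interesting to know whether it holds for all $t\ge4$.

Finally, we do not know the binary threshold for three or more batches. The intermediate batches must then shape the whole vector of lie counts, so a single weighted graph no longer describes Carole's options.

\end{document}
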